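\documentclass[12pt]{iopart}

\begin{document}

\title[Particle production and the fate of a braneworld]
{Particle production, soft singularities and the finite lifetime of a
semiclassical braneworld}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a flat braneworld with induced gravity which would classically end in a
quiescent singularity. Vacuum polarization and the creation of massive particles
are included together, with their exact semiclassical back-reaction. For
conformally coupled scalars we find a monotonic quantity which bounds the
remaining lifetime of the universe and determines its end point. If the bulk
cosmological constant is positive, the third derivative of the Hubble parameter
$H$ diverges as $(t_s-t)^{-1/2}$, except in a tangential case which an explicit
condition on the initial data excludes. If it vanishes, there is a singularity of
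a different type, with $\ddot H\propto\ln(t_s-t)$. If it is negative, the
universe recollapses. For massive scalars with arbitrary curvature coupling, and
for Dirac and Proca fields, we prove a lower bound on the time average of
$\rho+3p$ which is the same for all homogeneous and isotropic states. It shows
that the creation of such particles cannot sustain the quasi-steady expansion
proposed for this model, unless $H$ varies on a time scale close to the Planck
time.
\end{abstract}

\pacs{04.20.Dw, 04.50.-h, 04.62.+v, 98.80.-k}

\maketitle

\section{Introduction}

The Friedmann equation of a brane with induced gravity \cite{DGP,SS} may have no
solution once the matter density falls below a critical value $\rho_s$. The
expansion then ends in a {\em quiescent singularity\/} \cite{SS1}, where
$\dot H$ diverges although $H$, the density and the pressure stay finite. It is a
geometrical relative of the sudden singularity of \cite{barrow}.

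Tretyakov, Toporensky, Shtanov and Sahni \cite{TTSS} added the vacuum
polarization of massless conformal fields to this model. They dropped the $H^4$
term of the anomaly, analysed the fixed points and integrated the equations
numerically. They found recollapse for a negative bulk cosmological constant
$\Lambda_{\rm b}$, and a {\em soft singularity\/}, with divergent $H^{(3)}\equiv
d^3H/dt^3$, for a positive one. They also suggested that particle production
might keep the density near $\rho_s$, so that $H$ would oscillate about a constant
value. The joint treatment of the two effects was left open. Related work is
described in \cite{NO,TT,kamen}.

Later studies mostly concern general relativity. Particle production near a
sudden singularity was computed on a prescribed background in \cite{BBFH}.
Back-reaction was studied for conformally invariant fields in \cite{haro,carlson},
and \cite{carlson} contains general proofs that the singularity is weakened.
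Existence theorems for the semiclassical Friedmann equation with a massive scalar
were established in \cite{PS,MPS}. Fewster and Kontou derived quantum strong
energy inequalities \cite{FK1} and a singularity theorem based on them
\cite{FK2}. These hold without symmetry, but the inequalities involve a reference
state and the expectation value of $\phi^2$, on which the theorem assumes a bound.
To our knowledge, the problem left open in \cite{TTSS} has not been solved.

In this paper we treat it for free fields in a homogeneous and isotropic
universe. (i)~For massive conformally coupled scalars, we bound the lifetime and
find the end point for each sign of $\Lambda_{\rm b}$, keeping the full anomaly
and making no adiabatic approximation. For vanishing masses this proves the
numerical findings of \cite{TTSS} and adds the case $\Lambda_{\rm b}=0$. (ii)~For
massive fields of spin $0$, $1/2$ and $1$, with any scalar curvature coupling, we
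prove a strong energy inequality which involves neither a reference state nor a
bound on the field. It excludes the quasi-steady expansion as long as the
frequencies present in $H$ are well below the Planck scale.

\section{Equations of motion}\label{equations}

Consider a spatially flat brane without dark radiation. Let $m$ and $M$ be the
four- and five-dimensional Planck masses and $\sigma$ the brane tension, and put
$\ell=2m^2/M^3$ and $\lambda=\Lambda_{\rm b}/6$. Conformal fields contribute the
energy density $k_2H^4+k_3(2H\ddot H+6H^2\dot H-\dot H^2)$ \cite{BD}. With
$\alpha=-k_3$, the Friedmann equation of \cite{TTSS} reads
\begin{equation}\label{fried}
\alpha\left(2H\ddot H+6H^2\dot H-\dot H^2\right)+F(H)=\rho_{\rm tot}
\equiv\rho+\rho_f\,,
\end{equation}
\begin{equation}\label{F}
F(H)=3m^2H^2+3\epsilon M^3\sqrt{H^2-\lambda}-\sigma-k_2H^4\,.
\end{equation}
The sign $\epsilon=\pm1$ specifies the embedding. The classical density $\rho$ is
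a smooth function of the scale factor $a$, and we assume $\rho\ge0$ and
$\rho+3p\ge0$. The new term $\rho_f$ is the renormalized energy density of
finitely many free massive fields in a homogeneous and isotropic state.

We describe these fields by the variables of Zeldovich and Starobinsky
\cite{ZS,GMM}. For a mode of mass $\mu$ and comoving momentum $k$, let $q=k/a$
and $\omega=\sqrt{q^2+\mu^2}$. For a scalar with curvature coupling $\xi$, put
$\kappa=6\xi(1-6\xi)$ and $\pi=\dot\phi+6\xi H\phi$. The field equation becomes
\[
\dot\pi=-(3-6\xi)H\pi-(\omega^2-\kappa H^2)\phi\,,
\]
and the mode contributes
\begin{eqnarray}
\rho_k&=&\frac12\pi^2+\frac12(\omega^2+\kappa H^2)\phi^2\,,\nonumber\\
\rho_k+3p_k&=&(2-6\xi)\pi^2+\left[6\xi\omega^2-\mu^2-(1+6\xi)\kappa H^2\right]
\phi^2-\kappa\frac{d}{dt}\left(H\phi^2\right)\nonumber
\end{eqnarray}
to the energy density and pressure. Here products stand for symmetrized
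expectation values. Define $s$, $u$, $v$ by
\[
\fl A\equiv a^3\omega\phi^2=\frac{1+2s+u}{2}\,,\qquad
\frac{a^3\pi^2}{\omega}=\frac{1+2s-u}{2}\,,\qquad a^3\phi\pi=-\frac v2\,.
\]
Then
\begin{eqnarray}
\dot s&=&\frac12(Wu-Vv)\,,\nonumber\\
\dot u&=&W(1+2\eta s)-(2\omega-V)v\,,\label{modes}\\
\dot v&=&(2\omega-V)u-V(1+2\eta s)\,,\nonumber
\end{eqnarray}
where $W=Hw$, $V=\kappa H^2/\omega$, $w=3-12\xi-q^2/\omega^2$ and $\eta=1$. The
uncertainty relation gives
\begin{equation}\label{pos}
s\ge0\,,\qquad 4s(1+\eta s)-u^2-v^2\ge0\,,
\end{equation}
and the last expression is a constant of motion. In these variables,
\begin{eqnarray}
\fl a^3\rho_k=\omega\left(s+\frac\eta2\right)+\frac12VA\,,\nonumber\\
\fl a^3(\rho_k+3p_k)=\left(\omega+\frac{q^2}{\omega}\right)
\left(s+\frac\eta2\right)-\frac12\omega wu-(1+6\xi)VA
-a^3\frac{d}{dt}\frac{\kappa HA}{a^3\omega}\,.\label{stress}
\end{eqnarray}

Equations (\ref{modes})--(\ref{stress}) also hold for the other fields, with
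$\kappa=0$. A Dirac field has four degrees of freedom with $\eta=-1$ and
$w=\mu q/\omega^2$, and (\ref{pos}) expresses the exclusion principle \cite{GMM}.
The transverse and longitudinal modes of a Proca field are oscillators of
frequency $\omega$ with effective masses ${\cal M}=a$ and $a\mu^2/\omega^2$. They
have $\eta=1$ and $W=d\ln({\cal M}\omega)/dt$, that is, $w=\mu^2/\omega^2$ and
$w=2-\mu^2/\omega^2$, respectively.

We use adiabatic renormalization \cite{ZS,PF,spin}. Assign order one to $H$ and
to each time derivative. The formal vacuum solution of (\ref{modes}), with
equality in the second relation of (\ref{pos}), is $\hat s=s_2+s_4+\dots$,
$\hat u=u_2+u_4+\dots$, $\hat v=v_1+v_3+\dots$, where
\begin{eqnarray}
\fl v_1=\frac{W}{2\omega}\,,\qquad u_2=\frac{\dot v_1+V}{2\omega}\,,\qquad
v_3=\frac{2\eta Ws_2+Vv_1-\dot u_2}{2\omega}\,,\nonumber\\
\fl s_2=\frac{v_1^2}{4}\,,\qquad s_4=\frac{u_2^2}{4}+\frac{v_1v_3}{2}-\eta s_2^2\,.
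\label{adiab}
\end{eqnarray}
One subtracts from (\ref{stress}) its value on this series through fourth order
and applies $\int_k$, which denotes the sum over degrees of freedom of
$\int d^3k/(2\pi a)^3$. The finite renormalization freedom only shifts $\sigma$,
$m^2$, $k_2$ and $k_3$.

\section{Classical dynamics and the Raychaudhuri equation}\label{classical}

Equation (\ref{F}) can be written as
\begin{equation}\label{F2}
\fl F=\rho_s+3m^2\left(\sqrt{H^2-\lambda}+\frac\epsilon\ell\right)^2-k_2H^4\,,
\qquad \rho_s=3m^2\left(\lambda-\ell^{-2}\right)-\sigma\,.
\end{equation}
Classically, $F(H)=\rho$ with $k_2=0$. For $\rho_s>0$ this has no solution at
$\rho<\rho_s$. The quiescent singularity lies on the branch $\epsilon=-1$, at
$H^2=H_s^2\equiv\lambda+\ell^{-2}$. We are interested in this regime, where $F$
is positive.

We fix a number $H_*>0$ and work in the range $H_-<H<H_*$, with
\begin{itemize}
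\item $H_-=h\equiv\sqrt\lambda$ and $\epsilon=\pm1$ for $\Lambda_{\rm b}>0$;
\item $H_-=0$ and $\epsilon=-1$ for $\Lambda_{\rm b}=0$;
\item $H_-=-H_*$ and $\epsilon=\pm1$ for $\Lambda_{\rm b}<0$.
\end{itemize}
Introduce
\begin{eqnarray}
G(H)&=&6m^2H-\frac43k_2H^3+3\epsilon M^3
\ln\left[\ell\left(H+\sqrt{H^2-\lambda}\right)\right],\label{G}\\
Q&=&\alpha\left(2\ddot H+10H\dot H+4H^3\right)+G(H)\,,\label{Q}
\end{eqnarray}
so that $H\,dG/dH=dF/dH$. In our range, $F$ has a finite supremum $F_{\max}$ and
$G$ has a finite infimum $G_{\min}$.

Let ${\cal C}$ be the left-hand side of (\ref{fried}) minus its right-hand side.
Differentiation and energy conservation give
$\dot{\cal C}+2H{\cal C}=H[\dot Q+2F+(\rho+3p)_{\rm tot}]$. The Raychaudhuri
equation of the brane is therefore
\begin{equation}\label{ray}
\dot Q=-2F-(\rho+3p)_{\rm tot}\,.
\end{equation}
This is the evolution equation, also at $H=0$, and it preserves the constraint
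(\ref{fried}). For $H\ne0$ the constraint is equivalent to
\begin{equation}\label{Qc}
Q=G+\frac{\alpha R^2/36+\rho_{\rm tot}-F}{H}\,,\qquad R=6\left(\dot H+2H^2\right).
\end{equation}

We shall often average over a window $t'\le t\le t'+1/H_*$. Put
\begin{equation}\label{window}
\langle Z\rangle=\int fZ\,dt\,,\qquad f=\frac{16}{5}H_*\sin^6\pi H_*(t-t')\,.
\end{equation}
One has $\int f\,dt=1$, $\int|\dot f|\,dt<7H_*$ and $\int|\ddot f|\,dt<63H_*^2$.
Integrating (\ref{Q}) by parts, we obtain
\begin{equation}\label{Qav}
\left|\langle Q\rangle-\langle G\rangle\right|\le165|\alpha|H_*^3\,.
\end{equation}
Thus $\langle Q\rangle$ is bounded from below. According to (\ref{ray}), the
universe can stay in our range indefinitely only if the quantum fields violate
the strong energy condition by an amount comparable to $F$. The next two sections
bound this violation.

\section{Back-reaction of conformally coupled fields}\label{conformal}

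In this section the massive fields are scalars with $\xi=1/6$, and $\alpha>0$,
which is the stable sign identified in \cite{TTSS}. Then $V=0$ and
$w=\mu^2/\omega^2$. The second- and fourth-order subtractions are finite local
terms of the form already present in (\ref{fried}) \cite{GMM,carlson}, and we
absorb them in $m^2$, $k_2$ and $k_3$. What remains is
\begin{equation}\label{conf}
\rho_f=\int_k\omega s\,,\qquad
\rho_f+3p_f=\int_k\omega\left[(2-w)s-\frac12wu\right].
\end{equation}
We allow any initial state with $s=O(k_+^{-6})$, where $k_+=1+k$. This includes
adiabatic vacua and thermal states built on them.

{\em Existence of solutions.} Take a finite interval starting at $t_0$ on which
$|H|\le H_*$. There $\omega$ is comparable to $k_+$ and $W=O(k_+^{-2})$. The
inequality $|\dot s|\le|W|(1+s)$ shows that $s$ is bounded. The variable
$\zeta=u+iv$ obeys
\begin{equation}\label{zeta}
\dot\zeta=2i\omega\zeta+W(1+2s)\,,
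\end{equation}
so $\zeta=O(k_+^{-2})$. One integration by parts against the phase
$\exp(-2i\int\omega\,dt)$ gives also $\zeta=O(Nk_+^{-3})$, where
$N(t)=1+\sup_{[t_0,t]}|\dot H|$. The constant of motion (\ref{pos}) implies
$s\le|\zeta|^2/4+O(k_+^{-6})$. Hence
\begin{equation}\label{apriori}
s=O(N^2k_+^{-6})\,,\qquad s=O(Nk_+^{-5})\,,\qquad |\rho_f|+|p_f|=O(N)\,.
\end{equation}

Next compare two scale factors as functions of conformal time. Let them have the
same initial data, be bounded in $C^2$ and away from zero, and differ by $D$ in
the $C^2$ norm. In conformal time, $\omega$ and $W$ are replaced by
$\Omega=\sqrt{k^2+\mu^2a^2}$ and $\Omega'/\Omega$. The differences of these
coefficients are $O(Dk_+^{-1})$ and $O(Dk_+^{-2})$, and the second estimate also
holds for the derivative. Since the term $2i\Omega\zeta$ only rotates $\zeta$,
Gronwall's inequality gives $\Delta\zeta=O(Dk_+^{-2})$, and then
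$\Delta s=O(Dk_+^{-4})$. All sources in the equation for $\Delta\zeta$ are now
$O(Dk_+^{-4})$, except $\Delta(\Omega'/\Omega)$. Integrating this one by parts,
we get $\Delta\zeta=O(Dk_+^{-3})$ and $\Delta s=O(Dk_+^{-5})$.

The integrals (\ref{conf}) are therefore retarded Lipschitz functionals of
$a\in C^2$. Equation (\ref{ray}) can be solved for the fourth derivative of $a$,
so Picard iteration gives a unique local solution (compare \cite{PS}). The state
and the values $a>0$, $H>0$ in our range and $\dot H$ can be prescribed freely,
and (\ref{fried}) then fixes $\ddot H$.

{\em A monotonic quantity.} Define
\begin{equation}
X=\frac{u}{2(1+s)}\,,\qquad Y=\frac{v}{2(1+s)}\,,\qquad J=\frac12\int_kwY\,.
\end{equation}
By (\ref{pos}), $X^2+Y^2\le s/(1+s)$, however large the occupation numbers are.
From (\ref{modes}), $\dot Y=2\omega X-WXY$, while $\dot w=2Hw(1-w)$. Consequently,
\begin{equation}\label{identity}
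\fl \rho_f+3p_f+\dot J=\int_k\left[\omega s(2-w-wX)
-\frac12HwY(1+2w+wX)\right].
\end{equation}
We have $s(1-X^2)\ge s/(1+s)\ge Y^2$ and $0<w\le1$, so that
\[
s(2-w-wX)\ge s(1-X)\ge\frac{Y^2}{1+X}\ge\frac{Y^2}{2}\,.
\]
The integrand of (\ref{identity}) is thus at least
$\omega Y^2/2-2|HwY|\ge-2H^2w^2/\omega$. Since
\[
\int_k\frac{w^2}{\omega}=\frac{1}{6\pi^2}\sum_i\mu_i^2\equiv\bar\mu^2\,,
\]
we obtain, for all masses and at every instant,
\begin{equation}\label{sec1}
\rho_f+3p_f+\dot J\ge-2\bar\mu^2H^2\,,\qquad J^2\le\frac14\bar\mu^2\rho_f\,.
\end{equation}
The second relation follows from the Cauchy--Schwarz inequality and $Y^2\le s$.
For ${\cal Q}=Q-J$, equation (\ref{ray}) now gives
\begin{equation}\label{mono}
\dot{\cal Q}\le-2\left(F-\bar\mu^2H^2\right).
\end{equation}
In this inequality, all of particle production amounts to replacing $3m^2$ by
$3m^2-\bar\mu^2$. For $H>0$, relation (\ref{sec1}) also implies
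$\rho_f/H-J\ge-\bar\mu^2H/16$, and (\ref{Qc}) yields
\begin{equation}\label{barrier}
{\cal Q}\ge\Sigma(H)+\frac{\alpha R^2}{36H}\,,\qquad
\Sigma(H)\equiv G-\frac FH-\frac{\bar\mu^2H}{16}\,.
\end{equation}

From now on we assume
\begin{eqnarray}
F(H)-\bar\mu^2H^2\ge\delta>0\quad\mbox{for}\quad H_-<H<H_*\,,\label{A1}\\
{\cal Q}_0\equiv{\cal Q}(t_0)<\Sigma(H_*)\,.\label{A2}
\end{eqnarray}
Condition (\ref{A1}) is the quantum version of $\rho_s>0$. For $k_2\le0$ and
$\bar\mu^2<3m^2$, minimization shows that it holds for every $H_*$ with
\[
\delta=\rho_s-\bar\mu^2\lambda-\frac{3m^2\bar\mu^2}{\ell^2(3m^2-\bar\mu^2)}\,,
\]
provided this number is positive. In that case
$d\Sigma/dH=F/H^2-\bar\mu^2/16$ is bounded below by a positive constant at large
$H$, so {\em all\/} initial data satisfy (\ref{A2}) for large enough $H_*$. For
$k_2>0$, the function $F$ has a zero near the Starobinsky value
$H^2=3m^2/k_2$ \cite{star}, and $H_*$ must lie below it. Such a restriction is
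necessary: without matter and massive fields, every positive zero of $F$ is an
eternal de~Sitter solution.

{\em The lifetime.} Let $[t_0,t_s)$ be the maximal interval on which the solution
exists with $H_-<H<H_*$. On it, ${\cal Q}\le{\cal Q}_0-2\delta(t-t_0)$. By
(\ref{barrier}) and (\ref{A2}), $H$ stays away from $H_*$.

The bracket in (\ref{fried}) equals $d^2(H^2)/dt^2+2\,d(H^3)/dt-3\dot H^2$.
Averaging (\ref{fried}) over any window therefore gives
$\langle\rho_f\rangle\le F_{\max}+77\alpha H_*^4$. Together with (\ref{sec1}) and
(\ref{Qav}), this bounds $\langle{\cal Q}\rangle$ from below. Since
$\langle{\cal Q}\rangle\le{\cal Q}_0-2\delta(t'-t_0)$, we find
\begin{equation}\label{life}
\fl t_s-t_0\le\frac1{H_*}+\frac{1}{2\delta}\left[{\cal Q}_0-G_{\min}
+165\alpha H_*^3+\frac{\bar\mu}{2}\sqrt{F_{\max}+77\alpha H_*^4}\,\right]_+,
\end{equation}
where $[z]_+=\max(z,0)$.

It remains to show that nothing diverges before $H$ reaches $H_-$. Let first
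$\lambda\ne0$, so that $G$ is bounded. By (\ref{Q}), (\ref{ray}) and
(\ref{apriori}),
\[
\alpha\frac{d}{dt}\left(2\dot H+5H^2\right)=Q-G-4\alpha H^3\,,\qquad
\dot Q=O(N)\,.
\]
These imply $N(t)\le C+C\int_{t_0}^tN\,dt$ with some constant $C$, so $N$ is
bounded. For $\lambda=0$, the boundedness of $N$ follows directly from
(\ref{barrier}), because $H\Sigma(H)$ is bounded. In both cases $\dot H$ and
$\dot Q$ are bounded, so $H$ and $Q$ have finite limits at $t_s$. If $G$ stays
bounded, (\ref{Q}) shows that $\dot H$ and $\ddot H$ have limits too. By
(\ref{apriori}), the state remains in the allowed class. If the limit of $H$ were
inside our range, the solution could therefore be continued. Hence $H\to H_-$.

{\em The end point.} Put $\tau=t_s-t$. For $\lambda>0$, let
$r=-\dot H(t_s)\ge0$. Differentiation of (\ref{Q}) gives
\[
2\alpha H^{(3)}=-\frac{3\epsilon M^3\dot H}{\sqrt{H^2-\lambda}}+O(1)\,,
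\]
where $\dot H=-r+O(\tau)$ and $H^2-\lambda=2hr\tau+O(\tau^2)$. This determines
the singularity when $r>0$.

Suppose instead that $r=0$. Then $\ddot H(t_s)\ge0$, and (\ref{fried}) requires
$\rho_{\rm tot}\ge F(h)$ at $t_s$. From (\ref{Qc}) and (\ref{sec1}),
\[
{\cal Q}(t_s)\ge G(h)+\frac{\rho_{\rm tot}-F(h)}{h}
-\frac{\bar\mu}{2}\sqrt{\rho_{\rm tot}}\ge G(h)-\frac{\bar\mu}{2}\sqrt{F(h)}\,.
\]
In the last step we used $F(h)>\bar\mu^2h^2$, which makes the middle expression
increasing in $\rho_{\rm tot}$. Thus $r>0$ whenever
\begin{equation}\label{transv}
{\cal Q}_0<G(h)-\frac{\bar\mu}{2}\sqrt{F(h)}\,.
\end{equation}

For $\lambda=0$, equation (\ref{Q}) gives
$2\alpha\ddot H=3M^3\ln(\ell H)+O(1)\to-\infty$. Near $t_s$, the function $H$ is
therefore concave, positive and tends to zero. Its bounded derivative has a
strictly negative limit, and $\ln H=\ln\tau+O(1)$.

We have proved the following. {\em Under conditions (\ref{A1}) and (\ref{A2}),
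the Hubble parameter stays below $H_*$ and reaches $H_-$ within the time
(\ref{life}). Moreover:}
\begin{itemize}
\item For $\Lambda_{\rm b}>0$, the quantities $a$, $H$, $\dot H$, $\ddot H$,
$\rho_f$ and $p_f$ remain bounded. Either $\dot H(t_s)=0$, which is impossible
under (\ref{transv}), or
\begin{equation}\label{soft}
H^{(3)}=\frac{3\epsilon M^3}{2\alpha}\sqrt{\frac{|\dot H(t_s)|}{2h\,(t_s-t)}}+O(1)\,.
\end{equation}
\item For $\Lambda_{\rm b}=0$, one has $H\to0$, the limit of $\dot H$ is finite
and negative, and
\begin{equation}\label{log}
\ddot H=\frac{3M^3}{2\alpha}\ln\frac{t_s-t}{\ell}+O(1)\,.
\end{equation}
\item For $\Lambda_{\rm b}<0$, the universe passes regularly through $H=0$,
possibly several times, and reaches the contraction rate $H=-H_*$.
\end{itemize}

At the singularity (\ref{soft}), no continuation with continuous $\dot H$ exists,
since it would have $H^2<\lambda$. The singularity (\ref{log}) is one derivative
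stronger than (\ref{soft}). In all cases, (\ref{barrier}) bounds the curvature
during expansion by $R^2\le36H[{\cal Q}_0-\Sigma(H)]/\alpha$.

Condition (\ref{transv}) covers the approach to the quiescent singularity.
Indeed, data with $\rho_{\rm tot}=F(H)$ have ${\cal Q}=G(H)+\alpha R^2/(36H)-J$.
For $\epsilon=-1$ and $k_2=0$, the function $G$ decreases strictly between $h$
and $H_s$. Hence (\ref{transv}) holds for such data near $H_s$ as long as the
quantum terms are initially small.

Without massive fields, the case $r=0$ has measure zero on either branch. To see
this, note that (\ref{fried}) defines a flow of $(\ln a,H,\dot H)$ with
divergence $\dot H/H-3H$, which preserves the measure of density $a^3/H$.
Consider the data with $r=0$ whose lifetime lies between $1/n$ and $n$, and for
which $|\ln a|$ and $|\ddot H|$ never exceed $n$. Each such solution spends its
last interval of length $\tau<1/n$ in the region $|\ln a|\le n$,
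$|\dot H|\le n\tau$, $0<H-h\le n\tau^2$, whose measure is $O(\tau^3)$.
Integrating over time, we see that $\tau$ times the measure of these data is
$O(\tau^3)$. This measure therefore vanishes for every $n$.

\section{Non-conformal fields and the quasi-steady state}\label{steady}

The oscillating scenario of \cite{TTSS} relies on non-conformal fields, whose
production is sensitive to $\dot H$. We now admit all the fields of
Sec.~\ref{equations}, with any $\xi$ and any real $\alpha$. The metric is assumed
smooth, and the subtracted mode integrals are assumed to converge absolutely and
locally uniformly in time. We require that, for some frequency $\nu$,
\begin{equation}\label{band}
|H|\le H_*\,,\qquad|\dot H|\le H_*\nu\,,\qquad|\ddot H|\le H_*\nu^2\,,\qquad
KH_*\le\mu\le\nu\,.
\end{equation}
Here and below, $K$ and $C$ are numbers depending only on the spin and on $\xi$.
We shall prove that each field then satisfies
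\begin{equation}\label{qsei}
\langle\rho_f+3p_f\rangle\ge-CH_*^2\nu^2\ln\frac{2\nu}{\mu}\,.
\end{equation}
The brane equation is not used in the proof. We add a total derivative to the
contribution of each mode and then minimize over states at each instant. Bounding
a smeared quadratic operator by a Bogoliubov ground state is a known device (see,
e.g., \cite{flanagan}); the point here is to choose the total derivative so that
the minimum cancels the subtractions.

{\em Reduction to a single mode.} Set $t'=0$ and $g=\sin\pi H_*t$. We drop the
normalization in (\ref{window}) and use $f=g^6$. Within the window, $a$ and
$\omega$ change by at most a factor $e$. Derivatives of $f$ count towards the
adiabatic order, which is indicated by subscripts.

Multiply (\ref{stress}) by $f/a^3$ and integrate its last term by parts. The
state-dependent part of the integrand becomes
$(\gamma_0+2\beta_2)s+(\beta_0+\beta_2)u$, where
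\[
\fl \gamma_0=\frac{f}{a^3}\left(\omega+\frac{q^2}{\omega}\right),\qquad
\beta_0=-\frac{f\omega w}{2a^3}\,,\qquad
\beta_2=\frac{\kappa H}{2a^3\omega}\left[\dot f-(1+6\xi)Hf\right].
\]
Add $d(xu+yv)/dt$, where $x$ is of order one, $y=y_0+y_2$, and both vanish at the
ends of the window. By (\ref{modes}), the state-dependent part turns into
$E=\Gamma s+c_uu+c_vv$, with
\begin{eqnarray}
\Gamma&=&\gamma_0+2\beta_2+2\eta(Wx-Vy)\,,\nonumber\\
c_u&=&\beta_0+\beta_2+\dot x+(2\omega-V)y\,,\qquad
c_v=\dot y-(2\omega-V)x\,.\nonumber
\end{eqnarray}
We always take $y_0=-\beta_0/2\omega$. Then $\Gamma=\gamma_0+\Gamma_2+\Gamma_4$,
$c_v=c_1+c_3$ and $c_u=c_2+c_4$.

The same manipulations are valid, order by order, for the series (\ref{adiab}).
The state-independent terms have order at most four and are removed exactly by
the subtraction. The renormalized contribution of the mode is therefore
\begin{eqnarray}
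I_k=\int(E-B)\,dt\,,\nonumber\\
B=\gamma_0(s_2+s_4)+\Gamma_2s_2+c_1(v_1+v_3)+c_2u_2+c_3v_1\,.\label{B}
\end{eqnarray}
Call the mode {\em low\/} if $\omega(0)\le\nu$, and {\em high\/} otherwise. For
low modes we take $x=y_2=0$. For high modes we take
\begin{equation}
2\omega x=\dot y_0+\frac12\gamma_0v_1\,,\qquad
2\omega y_2=Vy_0-\beta_2-\dot x-\frac12\gamma_0u_2\,,
\end{equation}
which makes
\begin{equation}\label{match}
c_1=-\frac12\gamma_0v_1\,,\qquad c_2=-\frac12\gamma_0u_2\,.
\end{equation}
These $x$ and $y$ contain at most two derivatives of $f$, so they vanish at the
ends.

{\em Size of the coefficients.} We have $\dot q=-Hq$, and all the functions
$(q\,\partial_q)^nw$ are bounded. Each coefficient of order $n$ in $\Gamma$,
$c_u$, $c_v$ is thus a finite sum of terms of the following form: a bounded
function, times $a^{-3}\omega^{1-n}f^{(i)}$, times a product of $H$, $\dot H$,
$\ddot H$ of total order $n-i$. For low modes no derivative of $H$ occurs. Also,
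$|f^{(i)}|\le CH_*^ig^{6-i}$.

Put $\vartheta=H_*/\omega$ and $\chi=\vartheta/g$. We split the window into a
central part, $\chi\le1/K_1$, and the edges, $\chi>1/K_1$. With
$|c|^2=c_u^2+c_v^2$, we have
\begin{eqnarray}
|\Gamma-\gamma_0|+|c|\le C\gamma_0\chi&\qquad&\mbox{in the central part},
\label{centre}\\
|\Gamma|+|c|\le Ca^{-3}\omega\vartheta^6&\qquad&\mbox{at the edges}.\label{edge}
\end{eqnarray}
The constant in (\ref{centre}) is independent of $K_1\ge1$. We choose $K_1$ so
that $|c|\le\Gamma/8$ and $\gamma_0/2\le\Gamma\le2\gamma_0$ in the central part,
and then take $K$ much larger than $K_1$.

{\em Minimization.} In the central part, the minimum of $E$ over the set
(\ref{pos}) is
\begin{equation}\label{L}
\fl L=\frac\eta2\left(\sqrt{\Gamma^2-4\eta|c|^2}-\Gamma\right)
=-\frac{|c|^2}{\Gamma}-\eta\frac{|c|^4}{\Gamma^3}
+O\left(\frac{|c|^6}{\Gamma^5}\right),\qquad L\le0\,.
\end{equation}
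We claim that, for all states,
\begin{equation}\label{min}
\int E\,dt\ge\int_{\rm central}L\,dt-\frac{C\omega\vartheta^6}{a^3H_*}\,.
\end{equation}
For fermions this follows from (\ref{edge}), since $s$, $u$, $v$ are bounded. For
bosons, $|\dot s|\le CH_*(1+s)$, so $1+s$ stays within a fixed factor of its
maximum $S$ over the window. By (\ref{edge}), the edges contribute at least
$-CS\omega\vartheta^6/(a^3H_*)$. This proves (\ref{min}) when $S$ is below any
fixed number $S_0$. If $S_0$ is large enough and $S\ge S_0$, then $s\ge1$ and
$s\ge S/C$ throughout the window. In the central part we then have
$E\ge\Gamma s/2$, so this part contributes at least $S\omega/(Ca^3H_*)$. For
large $K$ this exceeds the loss at the edges. The left-hand side of (\ref{min})
is then positive, and the claim follows.

{\em Low modes.} Equations (\ref{centre}) and (\ref{L}) give
$L\ge-Ca^{-3}H_*^2/\omega$. From (\ref{adiab}) and (\ref{band}),
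\[
|v_1|\le C\vartheta\,,\qquad|u_2|\le C\vartheta\nu/\omega\,,\qquad
|v_3|\le C\vartheta\nu^2/\omega^2\,.
\]
Inserting these in (\ref{B}) and using $\omega\le e\nu$, we find
$|B|\le Ca^{-3}H_*^2\nu^2/\omega^3$. Therefore
\begin{equation}\label{low}
H_*I_k\ge-Ca^{-3}H_*^2\nu^2/\omega^3\,.
\end{equation}

{\em High modes.} Through fourth order, (\ref{L}) equals
\[
-\frac{c_1^2+c_2^2+2c_1c_3}{\gamma_0}+\frac{\Gamma_2c_1^2}{\gamma_0^2}
-\eta\frac{c_1^4}{\gamma_0^3}\,.
\]
After substitution of (\ref{match}) and (\ref{adiab}), this expression and $B$
both become
\[
-\frac{\gamma_0}{4}\left(v_1^2+u_2^2+\frac\eta4v_1^4\right)
+\frac14\Gamma_2v_1^2+c_3v_1\,.
\]
Thus $L-B$ starts at sixth order. To estimate it, put
$\psi=\max(\chi,\nu/\omega)$, which is at most $e$ in the central part. There,
every coefficient of order $n\ge1$ is bounded by $C\gamma_0\chi\psi^{n-1}$. Every
term in the expansion of $L$ contains at least two such factors. Taylor's formula
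then gives
\[
|L-B|\le C\gamma_0\chi^2\psi^4\le Ca^{-3}H_*^2\nu^4/\omega^5\,,
\]
where the factor $g^6$ in $\gamma_0$ has cancelled the inverse powers of $g$. At
the edges, $|B|\le Ca^{-3}\omega\vartheta^6$, which is within the same bound.
Hence
\begin{equation}\label{high}
H_*I_k\ge-Ca^{-3}H_*^2\nu^4/\omega^5\,.
\end{equation}
The integrals of (\ref{low}) and (\ref{high}) over the low and high modes are
$O(H_*^2\nu^2\ln(2\nu/\mu))$ and $O(H_*^2\nu^2)$, respectively. This proves
(\ref{qsei}).

There is no conflict with the absence of state-independent local bounds for
nonminimal coupling \cite{FK1}. Our states are homogeneous, and our window is
long compared with the Compton time.

Let us return to the brane. Suppose that $F\ge\delta>0$ in our range and that
\begin{equation}\label{small}
\sum_iC_iH_*^2\nu^2\ln\frac{2\nu}{\mu_i}\le\delta\,,
\end{equation}
where $C_i$ is the constant in (\ref{qsei}) for the $i$th field. Then (\ref{ray})
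gives $d\langle Q\rangle/dt'=\langle\dot Q\rangle\le-\delta$. Using (\ref{Qav})
for the first and the last window, we arrive at our second result:
\begin{itemize}
\item In any homogeneous and isotropic state, a solution can satisfy
$H_-<H<H_*$ and (\ref{band}) for a time no longer than
\begin{equation}\label{life2}
T=\frac1{H_*}+\frac{\langle G\rangle_0-G_{\min}+330|\alpha|H_*^3}{\delta}\,,
\end{equation}
where $\langle G\rangle_0$ is the average over the first window.
\end{itemize}

In the scenario of \cite{TTSS}, one has $\Lambda_{\rm b}=0$, $\epsilon=-1$ and
$H\sim1/\ell$. For a critical density comparable to the cosmological one,
$\delta\simeq\rho_s\sim m^2H_*^2$. Condition (\ref{small}) then reads
$\nu^2\sum_iC_i\ln(2\nu/\mu_i)\le\delta/H_*^2\sim m^2$, and $T$ is of the order
of the Hubble time if $|\alpha|H_*^2\ll m^2$. By Bernstein's inequality, a
function bounded by $H_*$ with no frequencies above $\nu$ satisfies the
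derivative bounds in (\ref{band}). Hence a constant, periodic or irregularly
oscillating $H$ cannot persist unless it contains frequencies of order $m$, up to
a logarithm and a factor depending on the field content. At such frequencies the
semiclassical equations are not expected to apply.

\section{Conclusions}

Within the semiclassical theory considered here, particle production does not
rescue a braneworld from the regime of the quiescent singularity. For conformally
coupled scalars this follows from the exact inequality (\ref{mono}), with no
assumption on how rapidly the geometry varies. The soft singularity found in
\cite{TTSS} survives the full back-reaction and has the form (\ref{soft}). In a
flat bulk it is replaced by the logarithmic singularity (\ref{log}), and in an
anti-de~Sitter bulk by recollapse. For non-conformal scalars, spinors and
vectors, the inequality (\ref{qsei}) limits the duration of any slowly varying
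stage of bounded expansion rate, whatever the state.

Several questions remain. For non-conformal fields we have bounded the lifetime
of the regime (\ref{band}) but have not found the form of its end point, and we
have not evaluated the numbers $C$ and $K$. Non-conformal fields lighter than
$KH_*$ are not covered; a light scalar can itself act as dark energy. The
recollapse has been followed to the rate $-H_*$, and not to $a=0$. Finally,
interactions and the production of particles in individual voids, both of which
are discussed in \cite{TTSS}, require methods beyond those used here.

\section*{References}
\begin{thebibliography}{99}

\bibitem{DGP} Dvali G, Gabadadze G and Porrati M 2000 {\it Phys. Lett.} B
{\bf 485} 208

\bibitem{SS} Sahni V and Shtanov Yu 2003 {\it J. Cosmol. Astropart. Phys.}
JCAP11(2003)014

\bibitem{SS1} Shtanov Yu and Sahni V 2002 {\it Class. Quantum Grav.} {\bf 19} L101

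\bibitem{barrow} Barrow J D 2004 {\it Class. Quantum Grav.} {\bf 21} L79

\bibitem{TTSS} Tretyakov P, Toporensky A, Shtanov Yu and Sahni V 2006
{\it Class. Quantum Grav.} {\bf 23} 3259 (arXiv:gr-qc/0510104)

\bibitem{NO} Nojiri S and Odintsov S D 2004 {\it Phys. Lett.} B {\bf 595} 1

\bibitem{TT} Toporensky A and Tretyakov P 2005 Braneworld dynamics with vacuum
polarization, arXiv:gr-qc/0512090

\bibitem{kamen} Kamenshchik A Yu 2013 Quantum cosmology and late-time
singularities, arXiv:1307.5623

\bibitem{BBFH} Barrow J D, Batista A B, Fabris J C and Houndjo S 2008
{\it Phys. Rev.} D {\bf 78} 123508; Barrow J D, Batista A B, Fabris J C,
Houndjo M J S and Dito G 2011 arXiv:1110.1321

\bibitem{haro} de Haro J, Amoros J and Elizalde E 2012 Sudden singularities in
semiclassical gravity, arXiv:1204.4039

\bibitem{carlson} Carlson E D, Anderson P R, Einhorn J R, Hicks B and Lundeen A J
2017 {\it Phys. Rev.} D {\bf 95} 044012 (arXiv:1607.01699)

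\bibitem{PS} Pinamonti N and Siemssen D 2015 {\it Commun. Math. Phys.} {\bf 334}
171 (arXiv:1309.6303)

\bibitem{MPS} Meda P, Pinamonti N and Siemssen D 2021 {\it Ann. Henri Poincar\'e}
{\bf 22} 3965 (arXiv:2007.14665)

\bibitem{FK1} Fewster C J and Kontou E-A 2019 {\it Phys. Rev.} D {\bf 99} 045001
(arXiv:1809.05047)

\bibitem{FK2} Fewster C J and Kontou E-A 2022 {\it Class. Quantum Grav.} {\bf 39}
075028 (arXiv:2108.12668)

\bibitem{BD} Birrell N D and Davies P C W 1982 {\it Quantum Fields in Curved
Space} (Cambridge: Cambridge University Press)

\bibitem{ZS} Zeldovich Ya B and Starobinsky A A 1972 {\it Sov. Phys. JETP}
{\bf 34} 1159

\bibitem{GMM} Grib A A, Mamayev S G and Mostepanenko V M 1994 {\it Vacuum Quantum
Effects in Strong Fields} (St Petersburg: Friedmann Laboratory)

\bibitem{PF} Parker L and Fulling S A 1974 {\it Phys. Rev.} D {\bf 9} 341

\bibitem{spin} del Rio A, Navarro-Salas J and Torrenti F 2014 arXiv:1407.5058;
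Mara\~n\'on-Gonz\'alez F J and Navarro-Salas J 2023 arXiv:2310.11860

\bibitem{star} Starobinsky A A 1980 {\it Phys. Lett.} B {\bf 91} 99

\bibitem{flanagan} Flanagan \'E \'E 1997 {\it Phys. Rev.} D {\bf 56} 4922

\end{thebibliography}

\end{document}
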